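\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\normalfont\textbf{[\arabic{enumi}]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\topic}[1]{\par\bigskip\noindent{\large\scshape #1.}\ }
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\LieGrp}{\mathsf{LieGrp}}
\newcommand{\LieAlg}{\mathsf{LieAlg}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\com}[2]{[\![#1,#2]\!]}

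\title{The Lie correspondence in tangent categories\\ by way of group commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\topic{Abstract}
Lanfranchi proved that a group object in a Cartesian tangent category has a tangent space at its unit precisely when its Lie functor is representable compatibly with the tangent structure. That tangent space is then, functorially, a differential Lie algebra whose bracket is the derivative of the adjoint representation.

We give a short proof of the whole statement by elementary group theory in the iterated tangent groups. The bracket is defined as a commutator, and the Lie algebra of $\T G$ turns out to be the Lie algebra of $G$ over the dual numbers. Bilinearity and the Jacobi identity follow. The proof needs neither the Jacobi identity for general vector fields nor tangent comonads and fibrations. It also shows that every group object has negatives, so this hypothesis can be dropped.

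\tableofcontents

\section{Introduction}
The bracket on the tangent space at the unit of a Lie group has three classical descriptions. It is the bracket of left-invariant vector fields, the derivative of the adjoint representation, and the leading term of the group commutator. The first two have been used to build Lie algebras in tangent categories. We start from the third, because the other two can be read off from it in a few lines each.

\topic{Lie theory in tangent categories}
Tangent categories, due to Rosick\'y~\cite{Ros} and to Cockett and Cruttwell~\cite{CC14}, axiomatize the tangent bundle functor. Smooth manifolds and affine schemes are examples. In the presence of negatives, vector fields have a bracket, and its Jacobi identity is a substantial theorem~\cite{CC15}. The differentiation of groupoids in this setting is studied in~\cite{Bur,Mac,AB}. For a group object $G$ with a tangent space $\T_eG$ at the unit, Cockett and Schwarz~\cite{CS} showed that $\T G\cong G\times\T_eG$, that $G$ has negatives, and that the global elements of $\T_eG$ form a Lie algebra, namely that of the left-invariant vector fields.

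\topic{Lanfranchi's theorem}
Lanfranchi~\cite{Lan} calls such a group a \textbf{Lie group}, and puts a Lie algebra structure on the object $\T_eG$ itself. The tool is the \textbf{Lie functor}, whose value at $A$ is the set of left-invariant vector fields with parameters in $A$. The result, since applied to general linear groups in~\cite{LanGL}, holds in any Cartesian tangent category $\X$ and has three parts.
\begin{description}
\item[Characterization.] For a group object, four conditions are equivalent: being a Lie group, having negatives and a tangently representable Lie functor, having negatives and a differentiably representable Lie functor, and being parallelizable \cite[Theorem~4.20]{Lan}.
\item[The Lie algebra.] For a Lie group, the operations on vector fields make the representing object $\T_eG$ a differential Lie algebra, with bracket $\ad$ \cite[Theorems~5.4, 5.8 and~5.12]{Lan}.
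\item[Functoriality.] This construction is a strong tangent morphism from Lie groups to differential Lie algebras, and it preserves tangent limits \cite[Theorem~6.2]{Lan}.
\end{description}
We prove these as Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. Tangent limits are computed in $\X$, as in the argument of~\cite{Lan}. Remark~\ref{rem:limits} shows that the statement has to be read this way.

\topic{The proof}
Let $K_G$ be the kernel of $p\colon\T G\to G$ on generalized elements. It is an ordinary Abelian group, available whether or not $G$ is a Lie group. The universal property of the vertical lift says that each element of $K_{\T G}$ is uniquely of the form $x+\eps y$, with $x,y\in K_G$. We define the bracket by a commutator in $\T^2G$, so that conjugation by $x$ sends $y+\eps0$ to $y+\eps[x,y]$. The central computation is
\[
[x+\eps u,\;y+\eps v]=[x,y]+\eps\bigl([x,v]+[u,y]\bigr).
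\]
This formula expresses bilinearity. Since conjugation preserves brackets, it also gives the Jacobi identity. The two representability conditions become statements about a single map $V\to\T G$ representing $K_G$.

The proof in~\cite{Lan} takes the Jacobi identity from~\cite{CC15}, builds coKleisli tangent categories in order to apply it with parameters, relies on the results of~\cite{CS}, and identifies the bracket with $\ad$ by a long calculation. None of these steps is needed here. Beyond the axioms, we quote only two basic facts on differential objects from~\cite{CC18}, stated after Definition~\ref{def:diff}.

\topic{Sources of the ideas}
The theorem and the notions of representability in it are Lanfranchi's. The method adapts classical ideas. The commutator over dual numbers appears in Demazure's treatment of group functors~\cite{Dem}, in synthetic differential geometry~\cite{Koc}, and in Bertram's work on iterated tangent groups~\cite{Ber}, which is the closest in spirit. Obtaining the Jacobi identity by differentiating the $\Ad$-invariance of the bracket is a textbook argument~\cite[Proposition~8.1]{Eti}; see also~\cite{BerW}. Formula~\eqref{eq:sum} is the usual formula for composition in a category internal to groups~\cite{BS}. For Lie groups, the agreement of sum and product on $\T_eG$ and the bijection underlying Proposition~\ref{prop:fields} are in~\cite{CS}. Our contribution is to carry out the commutator argument from the tangent axioms alone, without scalars or charts, and to deduce the full theorem from it.

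\topic{Conventions}
Composition is written $g\circ f$, in the opposite order to~\cite{Lan}. An \textbf{element} of $M$ at stage $A$ is a morphism $a\colon A\to M$, and $f(a)$ or $fa$ means $f\circ a$. The stage is arbitrary and is usually suppressed. By the Yoneda lemma, morphisms may be defined and compared on elements. The letter $\T$ acts on the symbol next to it, so $\T z(x)$ means $(\T z)\circ x$. If $z$ denotes the component $z_M$, then $z_\T$ and $z_{\T\T}$ denote $z_{\T M}$ and $z_{\T^2M}$, and similarly for other transformations. In a group, $\com ab=aba^{-1}b^{-1}$.

\section{Group objects and their tangent groups}
We recall the definitions, and then rewrite the tangent structure of a group object in terms of its multiplication.

\subsection{Background}
A \textbf{tangent limit} is a limit in $\X$ preserved by every iterate $\T^n$ of the functor $\T$ below.

\begin{definition}[\cite{CC14,CC18}]\label{def:tan}
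A \textbf{tangent category} is a category $\X$ with an endofunctor $\T$ and natural transformations
\[
p\colon\T\to\id,\qquad z\colon\id\to\T,\qquad s\colon\T_2\to\T,\qquad l\colon\T\to\T^2,\qquad c\colon\T^2\to\T^2 .
\]
Here $\T_nM$ is the $n$-fold pullback of $p_M$, which must exist and be a tangent limit. The axioms are as follows.
\begin{enumerate}
\item $(p,z,s)$ is a commutative monoid over $M$. The map $c$ is an involution exchanging the structures $(p_\T,z_\T,s_\T)$ and $(\T p,\T z,\T s)$ on $\T^2M$. The map $l$ is a morphism over $z$ from $(p,z,s)$ to $(\T p,\T z,\T s)$, and $c\circ l=l$. In particular,
\[
p_\T\circ c=\T p,\qquad c\circ z_\T=\T z,\qquad \T p\circ l=p_\T\circ l=z\circ p,\qquad l\circ z=\T z\circ z=z_\T\circ z .
\]
\item The following coherences hold:
\begin{equation}\label{eq:coh}
\T l\circ l=l_\T\circ l,\qquad \T c\circ c_\T\circ\T l=l_\T\circ c,\qquad \T c\circ c_\T\circ\T c=c_\T\circ\T c\circ c_\T .
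\end{equation}
\item Each $w\in\T^2M$ with $\T p(w)=z(m)$ equals $\xi(u,v):=\T s(z_\T u,lv)$ for a unique pair $u,v\in\T M$ over $m$. We write $\{w\}=v$.
\end{enumerate}
The tangent category is \textbf{Cartesian} if it has finite products and $\T$ preserves them. An object $M$ \textbf{admits negatives} if its monoid $(p,z,s)$ is a group over $M$.
\end{definition}

From now on, $\X$ is a Cartesian tangent category.

\begin{definition}\label{def:diff}
A \textbf{differential object} is a commutative monoid $(V,0,+)$ with a \textbf{lift} $\lambda\colon V\to\T V$ such that
\begin{equation}\label{eq:diff}
\begin{gathered}
p(\lambda a)=0,\qquad \lambda(0)=z(0),\qquad \T\lambda\circ\lambda=l\circ\lambda,\\
\lambda(a+b)=(\T{+})(\lambda a,\lambda b)=s(\lambda a,\lambda b),
\end{gathered}
\end{equation}
and such that $\theta(a,b):=(\T{+})(za,\lambda b)$ is an isomorphism $V\times V\to\T V$. Its \textbf{differential projection} is $\hat p=\pi_2\circ\theta^{-1}$.
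\end{definition}

This presentation is equivalent to the one that takes $\hat p$ as primitive \cite[Proposition~3.4]{CC18}. If $V$ is a differential object, then so is $\T V$, with zero $\T0$, sum $\T{+}$ and lift $c\circ\T\lambda$ \cite[Lemma~2.5]{CC18}.

For differential objects $V_1,\dots,V_n,W$, a map $f\colon V_1\times\dots\times V_n\to W$ is \textbf{multilinear} if $\T f\circ\lambda_k=\lambda\circ f$ for all $k$, where $\lambda_k=z\times\dots\times\lambda\times\dots\times z$ has $\lambda$ in position $k$. For a map into a tangent bundle $\T M$, the condition is $\T f\circ\lambda_k=l\circ f$. We say \textbf{linear} for $n=1$ and \textbf{bilinear} for $n=2$.

The \textbf{prolongation} of a morphism $j\colon V\to\T M$ is
\[
j':=c\circ\T j\colon\T V\to\T(\T M),
\]
and $j^{(n)}$ is the $n$-fold prolongation. For instance, the lift of $\T V$ is $\lambda'$.

\begin{lemma}\label{lem:prolong}
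There are natural isomorphisms $\kappa_n\colon\T^n(\T M)\to\T(\T^nM)$ with $p\circ\kappa_n=\T^np$ and $j^{(n)}=\kappa_n\circ\T^nj$. If $V$ is a differential object and $j$ is linear, then $j'$ is linear.
\end{lemma}
\begin{proof}
Take $\kappa_0=\id$ and $\kappa_{n+1}=c\circ\T\kappa_n$, and use $p_\T\circ c=\T p$. If $j$ is linear, naturality of $c$ and~\eqref{eq:coh} give
\[
\T(j')\circ\lambda'=\T c\circ c_\T\circ\T(\T j\circ\lambda)=\T c\circ c_\T\circ\T l\circ\T j=l_\T\circ j'.\qedhere
\]
\end{proof}

\subsection{The kernel of the projection}
Let $G$ be a group object with unit $e$. The functors $\T^n$ and $\T_n$ preserve products, so $\T^nG$ and $\T_nG$ are groups. Moreover, $\T$ sends the pointwise product of two maps into a group to the pointwise product of their images. By naturality, \emph{the components of $p,z,s,l,c$ at a group are homomorphisms}, and so are their images under $\T^n$. We use these facts throughout. Put
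\[
K_G(A):=\ker\bigl(p\colon\X(A,\T G)\to\X(A,G)\bigr).
\]
For $g\in G$, write $\bar g$ for the element $z_\T(zg)=\T z(zg)=l(zg)$ of $\T^2G$.

\begin{lemma}\label{lem:sum}
Every group object admits negatives. For $u,v\in\T G$ over $g$,
\begin{equation}\label{eq:sum}
s(u,v)=u\cdot z(g)^{-1}\cdot v,\qquad u-v=u\cdot v^{-1}\cdot z(g),\qquad \xi(u,v)=z_\T(u)\cdot\bar g^{-1}\cdot l(v).
\end{equation}
On $K_G$, product and sum agree. The kernel of each $\T^np$ is Abelian.
\end{lemma}
\begin{proof}
In $\T_2G$ we have $(u,v)=(u,zg)\cdot(zg,zg)^{-1}\cdot(zg,v)$. Applying the homomorphism $s$ gives the first formula. It shows that $z(g)\,v^{-1}z(g)$ is a negative of $v$, whence the second. Applying $\T$ to the first formula gives $\T s(w_1,w_2)=w_1\cdot\T z(\T p\,w_1)^{-1}\cdot w_2$, whence the third. For $g=e$, the first formula identifies the product of $K_G$ with the commutative operation $s$. Finally, $\kappa_n$ is a group isomorphism from $\ker\T^np$ to $K_{\T^nG}$.
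\end{proof}

We write $K_G$ additively when convenient.

\begin{lemma}\label{lem:dual}
There are group isomorphisms
\begin{align*}
K_G\times K_G&\to\ker\T p, & (x,y)&\mapsto z_\T(x)\cdot l(y),\\
K_G\times K_G&\to\ker p_\T=K_{\T G}, & (x,y)&\mapsto x+\eps y:=\T z(x)\cdot l(y).
\end{align*}
Moreover, $l$ maps $K_G$ isomorphically onto $\ker\T p\cap\ker p_\T$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sum}, the first map is $\xi$ over $e$, so it is bijective by Definition~\ref{def:tan}[3]. It is a homomorphism because its target is Abelian. The second map is its composite with $c$. The last claim follows from $p_\T(z_\T(x)\cdot l(y))=x$.
\end{proof}

\section{The Lie functor by way of commutators}
In this section $G$ is any group object. We make $K_G$ a Lie algebra and then identify it with the Lie functor. As in~\cite{Lan}, a \textbf{Lie algebra} is a commutative monoid with a biadditive bracket that satisfies $[x,y]+[y,x]=0$ and the cyclic Jacobi identity.

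\subsection{The commutator bracket}
Let $x,y\in K_G$. Then $z_\T x\in\ker\T p$ and $\T z\,y\in\ker p_\T$. Both subgroups are normal, so the commutator of these two elements lies in their intersection. By Lemma~\ref{lem:dual}, there is a unique $[x,y]\in K_G$ with
\begin{equation}\label{eq:bracket}
l[x,y]=\com{z_\T x}{\T z\,y}=\com{\T z\,x}{z_\T y}.
\end{equation}
The second equality is obtained by applying $c$ to the first. By uniqueness, the bracket is natural in the stage.

\begin{lemma}\label{lem:basic}
The bracket is antisymmetric and biadditive. It is preserved by $\T f\colon K_G\to K_H$ for each homomorphism $f\colon G\to H$, and by $\Ad_g(x):=z(g)\,x\,z(g)^{-1}$ for each $g\in G$.
\end{lemma}
\begin{proof}
Antisymmetry follows from~\eqref{eq:bracket} and $\com ab=\com ba^{-1}$. For additivity, use
\[
\com{a_1a_2}{b}=a_1\com{a_2}{b}a_1^{-1}\cdot\com{a_1}{b}
\]
with $a_i=z_\T x_i$ and $b=\T z\,y$. The conjugation has no effect, since $a_1$ and $\com{a_2}{b}$ lie in the Abelian group $\ker\T p$. For the last two claims, apply $\T^2f$ to~\eqref{eq:bracket}, or conjugate~\eqref{eq:bracket} by $\bar g$.
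\end{proof}

The next lemma computes the bracket of the group $\T G$, which is defined by $l_\T[a,b]=\com{z_{\T\T}a}{\T z_\T\,b}$.

\begin{lemma}\label{lem:key}
For $x,y,u,v\in K_G(A)$, we have
\begin{align}
[x+\eps u,\;y+\eps v]&=[x,y]+\eps\bigl([x,v]+[u,y]\bigr) &&\text{in }K_{\T G}(A),\label{eq:eps}\\
[x',y']&=[x,y]' &&\text{in }K_{\T G}(\T A).\label{eq:prime}
\end{align}
\end{lemma}
\begin{proof}
By biadditivity and antisymmetry, \eqref{eq:eps} reduces to
\[
[\T z\,x,\T z\,y]=\T z[x,y],\qquad [lx,\T z\,y]=l[x,y],\qquad [lx,ly]=0 .
\]
The first identity is Lemma~\ref{lem:basic} for $f=z$. For the second, apply $\T l$ to~\eqref{eq:bracket}. Since $\T l\circ l=l_\T\circ l$, $\T l\circ z_\T=z_{\T\T}\circ l$ and $\T l\circ\T z=\T z_\T\circ\T z$, the result is
\[
l_\T(l[x,y])=\com{z_{\T\T}(lx)}{\T z_\T(\T z\,y)}=l_\T[lx,\T z\,y].
\]
For the third, note that $\T^2p\circ z_{\T\T}=z_\T\circ\T p$ and $\T^2p\circ\T z_\T=\T z\circ\T p$. As $\T p$ kills $lx$ and $ly$, the elements $z_{\T\T}(lx)$ and $\T z_\T(ly)$ lie in the Abelian group $\ker\T^2p$. Hence they commute.

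To prove~\eqref{eq:prime}, regard~\eqref{eq:bracket} as an equation between morphisms $A\to\T^2G$. Apply the functor $\T$, and compose with the homomorphism $\sigma=\T c\circ c_\T$. By~\eqref{eq:coh}, $c\circ\T z=z_\T$ and naturality,
\[
\sigma\circ\T l=l_\T\circ c,\qquad \sigma\circ\T z_\T=z_{\T\T}\circ c,\qquad \sigma\circ\T^2z=\T z_\T\circ c .
\]
The resulting equation is therefore $l_\T([x,y]')=\com{z_{\T\T}(x')}{\T z_\T(y')}$, as required.
\end{proof}

\begin{proposition}\label{prop:jacobi}
Each $K_G(A)$ is a Lie algebra.
\end{proposition}
\begin{proof}
Let $x,y,w\in K_G$. As an element of the group $\T G$, $x$ acts on $K_{\T G}$ by $\Ad_x$, and~\eqref{eq:bracket} gives
\[
\Ad_x(\T z\,y)=z_\T(x)\cdot\T z(y)\cdot z_\T(x)^{-1}=y+\eps[x,y].
\]
Both $\T z$ and $\Ad_x$ preserve brackets, by Lemma~\ref{lem:basic}. Thus
\[
[y,w]+\eps[x,[y,w]]=\bigl[\,y+\eps[x,y],\;w+\eps[x,w]\,\bigr].
\]
Comparing coefficients of $\eps$ with the help of~\eqref{eq:eps}, we find $[x,[y,w]]=[y,[x,w]]+[[x,y],w]$. By antisymmetry, this is the Jacobi identity.
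\end{proof}

\subsection{Comparison with invariant vector fields}
\begin{definition}[{\cite[Sections~3 and~4]{Lan}}]
An \textbf{$A$-parametrized vector field} on $G$ is a map $X\colon G\times A\to\T G$ with $p\circ X=\pi_1$. Such fields are added using $s$, and their bracket is
\[
[X,Y](g,a)=\Bigl\{\T Y\bigl(X(g,a),za\bigr)-c\,\T X\bigl(Y(g,a),za\bigr)\Bigr\},
\]
with the difference taken in the bundle $p_\T$. The field $X$ is \textbf{left-invariant} if $X(gh,a)=z(g)\cdot X(h,a)$. The \textbf{Lie functor} $\g(-)$ is the presheaf of left-invariant parametrized vector fields. When $A$ is a product of differential objects, $X$ is \textbf{multilinear} if $\T X\circ(z\times\lambda_k)=l\circ X$ for all $k$.
\end{definition}

The displayed formula is the coKleisli bracket of~\cite{Lan}, written out in $\X$. We assume none of its properties.

\begin{proposition}\label{prop:fields}
The formula $X_x(g,a)=z(g)\cdot x(a)$ defines a natural bijection $K_G(A)\to\g(A)$, and
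\[
X_x+X_y=X_{x+y},\qquad [X_x,X_y]=X_{[x,y]},\qquad (X_x)'=X_{x'} .
\]
In particular, $\g(A)$ is a Lie algebra. When $A$ is a product of differential objects, $X_x$ is multilinear if and only if $x$ is.
\end{proposition}
\begin{proof}
Each $X_x$ is left-invariant, and taking $h=e$ in the invariance condition shows that $X\mapsto X(e,-)$ is the inverse. Additivity is~\eqref{eq:sum}. Applying $\T$ to the definition gives
\begin{equation}\label{eq:TX}
\T X_x(u,v)=\T z(u)\cdot\T x(v).
\end{equation}
Composing with $c$ yields $(X_x)'=X_{x'}$. By~\eqref{eq:TX}, the multilinearity condition for $X_x$ reads $\bar g\cdot\T x(\lambda_ka)=\bar g\cdot l(xa)$, and cancelling $\bar g$ leaves the condition for $x$.

For the bracket, abbreviate $x(a),y(a)$ to $x,y$. By~\eqref{eq:TX}, the two terms in $[X_x,X_y](g,a)$ are
\[
\bar g\cdot\T z(x)\cdot z_\T(y)\qquad\text{and}\qquad\bar g\cdot z_\T(y)\cdot\T z(x).
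\]
Both lie over $z(g)\cdot y$. By~\eqref{eq:sum} for the group $\T G$, their difference is
\[
\bar g\cdot\com{\T z\,x}{z_\T y}\cdot z_\T(y)=\bar g\cdot z_\T(y)\cdot l[x,y]=\xi\bigl(z(g)\cdot y,\;z(g)\cdot[x,y]\bigr).
\]
Here we used~\eqref{eq:bracket}, the commutativity of $\ker\T p$, and~\eqref{eq:sum} for $G$. Applying $\{-\}$ gives $z(g)\cdot[x,y]$.
\end{proof}

\section{Representing the Lie functor}
We now determine when $K_G$ comes from a well-behaved object of $\X$.

\subsection{Representations as kernels}
\begin{definition}[{\cite[Definitions~2.13, 4.7, 4.15 and~4.18]{Lan}}]
Let $G$ be a group object.
\begin{enumerate}
\item $G$ is a \textbf{Lie group} if $p\colon\T G\to G$ has a tangent pullback $\iota\colon\T_eG\to\T G$ along $e$.
\item The Lie functor is \textbf{tangently representable} if there is an object $V$ such that, for each $n\geq0$, the Lie functor of $\T^nG$ has a natural isomorphism $\varphi_n$ to $\X(-,\T^nV)$, and $\varphi_{n+1}(X')=\T(\varphi_nX)$ for all $X$.
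\item The Lie functor is \textbf{differentiably representable} if there are a differential object $V$ and a natural isomorphism $\varphi\colon\g(-)\to\X(-,V)$ such that $\varphi$ and $\varphi^{-1}$ preserve multilinearity.
\item $G$ is \textbf{parallelizable} if there are a differential object $V$ and an isomorphism $\omega\colon G\times V\to\T G$ with $\T\omega\circ(z\times\lambda)=l\circ\omega$ and $p\circ\omega=\pi_1$.\footnote{The second equation is implicit in~\cite{Lan}, and can always be arranged. Applying $p_\T$ to the first gives $\omega(g,0)=z(p\,\omega(g,a))$. So $h=p\circ\omega(-,0)$ satisfies $z\circ h=\omega(-,0)$ and $h\circ\pi_1=p\circ\omega$. Thus $h$ is monic and split epic, and we may replace $\omega$ by $\omega\circ(h^{-1}\times\id)$.}
\end{enumerate}
\end{definition}

Call $j\colon V\to\T G$ a \textbf{kernel for $G$} if it is a pullback of $p$ along $e$, that is, if it maps the elements of $V$ bijectively onto $K_G$. By Proposition~\ref{prop:fields} and the Yoneda lemma, representations $\varphi$ of the Lie functor correspond to kernels $j$, through
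\begin{equation}\label{eq:rep}
\varphi^{-1}(f)=X_{j\circ f}.
\end{equation}
In the next lemma, the equivalence of [1] and [3] is the case of \cite[Lemma~4.10]{Lan} that concerns groups. Lemma~\ref{lem:dual} shortens its proof.

\begin{lemma}\label{lem:kernel}
For a kernel $j\colon V\to\T G$, the following are equivalent:
\begin{enumerate}
\item $j$ is a tangent pullback of $p$ along $e$;
\item $j^{(n)}$ is a kernel for $\T^nG$, for every $n$;
\item $V$ has a differential structure for which $j$ is linear.
\end{enumerate}
The structure in \textup{[3]} is unique. It makes $j$ a homomorphism, and
\begin{equation}\label{eq:theta}
\T j\bigl(\theta(a,b)\bigr)=z_\T(ja)\cdot l(jb).
\end{equation}
\end{lemma}
\begin{proof}
Condition [1] says that each $\T^nj$ is a bijection onto $\ker\T^np$. The isomorphisms $\kappa_n$ turn this into [2].

Suppose that $j$ is a homomorphism for a monoid structure on $V$, and that $\T j\circ\lambda=l\circ j$ for some $\lambda\colon V\to\T V$. Then $\T j$ is a homomorphism, which gives~\eqref{eq:theta}. By Lemma~\ref{lem:dual}, $\T j\circ\theta$ is a bijection onto $\ker\T p$. Since $\T j$ takes values in $\ker\T p$, it follows that
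\begin{equation}\label{eq:iff}
\theta\text{ is invertible}\iff j'\text{ is a kernel for }\T G .
\end{equation}

Assume [1]. Give $V$ the Abelian group structure of $K_G$. Since $l\circ j$ takes values in $\ker\T p$, there is a unique $\lambda$ with $\T j\circ\lambda=l\circ j$, and $\theta$ is invertible by~\eqref{eq:iff}. We check~\eqref{eq:diff} after composing with the monomorphisms $j$, $\T j$ and $\T^2j$. The elements $j(p\lambda a)=p_\T(lja)$, $\T j(\lambda0)$ and $\T j(z0)$ are identity elements. The three expressions in the second line of~\eqref{eq:diff} all become $l(ja)\cdot l(jb)$. Finally,
\[
\T^2j\circ\T\lambda\circ\lambda=\T l\circ l\circ j=l_\T\circ l\circ j=\T^2j\circ l\circ\lambda .
\]
This proves [3].

Assume [3]. By~\eqref{eq:diff}, naturality of $s$, and Lemma~\ref{lem:sum} for $\T G$,
\[
l\bigl(j(a+b)\bigr)=\T j\bigl(s(\lambda a,\lambda b)\bigr)=s_\T(lja,ljb)=l(ja\cdot jb).
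\]
So $j$ is a homomorphism, and $j'$ is a kernel by~\eqref{eq:iff}. By Lemma~\ref{lem:prolong}, $j'$ again satisfies [3], and [2] follows by induction. The monomorphisms $j$ and $\T j$ determine the sum and the lift, which gives uniqueness.
\end{proof}

\subsection{The characterization of Lie groups}
\begin{theorem}\label{thm:A}
Every group object $G$ in a Cartesian tangent category admits negatives, and the following are equivalent:
\begin{enumerate}
\item $G$ is a Lie group;
\item the Lie functor of $G$ is tangently representable;
\item the Lie functor of $G$ is differentiably representable;
\item $G$ is parallelizable.
\end{enumerate}
In this case, the representing object is $\T_eG$.
\end{theorem}
\begin{proof}
Negatives exist by Lemma~\ref{lem:sum}, and the last claim follows from~\eqref{eq:rep}.

[1]$\Leftrightarrow$[2]. Representations $\varphi_n$ correspond to kernels $j_n\colon\T^nV\to\T(\T^nG)$. Since $(X_x)'=X_{x'}$, their compatibility says that $j_n'\circ\T f=j_{n+1}\circ\T f$ for all $f$, that is, $j_{n+1}=j_n'$. So [2] asks for a kernel satisfying Lemma~\ref{lem:kernel}[2].

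[1]$\Rightarrow$[3]. By Lemma~\ref{lem:kernel}, $\T_eG$ is a differential object and $\iota$ is linear. By Proposition~\ref{prop:fields}, $X_{\iota\circ f}$ is multilinear exactly when $\T\iota\circ\T f\circ\lambda_k=l\circ\iota\circ f$ for all $k$. The right side is $\T\iota\circ\lambda\circ f$ and $\T\iota$ is monic, so this is the multilinearity of $f$.

[3]$\Rightarrow$[4]. The field $\omega=\varphi^{-1}(\id_V)=X_j$ is linear because $\id_V$ is. It is invertible because each $u\in\T G$ is uniquely $z(g)\cdot x$ with $g\in G$ and $x\in K_G$, namely with $g=pu$.

[4]$\Rightarrow$[1]. Since $\omega$ is an isomorphism over $G$, the map $j=\omega(e,-)$ is a kernel. It is linear, as $\T j(\lambda a)=\T\omega(ze,\lambda a)=l(ja)$. Apply Lemma~\ref{lem:kernel}.
\end{proof}

\section{The internal Lie algebra and the adjoint representation}
\begin{definition}[{\cite[Definition~5.1]{Lan}}]
A \textbf{differential Lie algebra} is a differential object $V$ with a bilinear map $\beta\colon V\times V\to V$ making $(V,0,+,\beta)$ a Lie algebra object. A morphism of these is a linear homomorphism of Lie algebra objects.
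\end{definition}

Let $G$ be a Lie group, and give $\g=\T_eG$ the differential structure of Lemma~\ref{lem:kernel}. The \textbf{adjoint representation} $\Ad\colon G\times\g\to\g$ and its derivative $\ad\colon\g\times\g\to\g$ are given by
\[
\iota\,\Ad(g,b)=z(g)\cdot\iota(b)\cdot z(g)^{-1},\qquad \ad(a,b)=\hat p\bigl(\T\Ad(\iota a,zb)\bigr).
\]

\begin{theorem}\label{thm:B}
The operations that $\g$ inherits as the representing object of the Lie functor make it a differential Lie algebra. Its bracket is $\ad$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:fields}, the inherited operations are those of $K_G$. They form a Lie algebra object by Proposition~\ref{prop:jacobi}. The zero and sum are those of the differential structure, by Lemma~\ref{lem:kernel}. The bracket $\beta$ is determined by $\iota\circ\beta=[\iota\circ\pi_1,\iota\circ\pi_2]$. Prolonging this equation by~\eqref{eq:prime} gives
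\begin{equation}\label{eq:Tbeta}
\iota'\bigl(\T\beta(u,v)\bigr)=[\iota'u,\iota'v].
\end{equation}
Now $\iota'\circ\lambda=l\circ\iota$ and $\iota'\circ z=\T z\circ\iota$, so~\eqref{eq:eps} yields
\[
\iota'\bigl(\T\beta(\lambda a,zb)\bigr)=[l(\iota a),\T z(\iota b)]=l[\iota a,\iota b]=\iota'\bigl(\lambda\beta(a,b)\bigr).
\]
As $\iota'$ is monic, $\beta$ is linear in its first variable. The same calculation applies to the second.

Finally, apply $\T$ to the definition of $\Ad$, and use~\eqref{eq:bracket} and~\eqref{eq:theta}:
\begin{align*}
\T\iota\bigl(\T\Ad(\iota a,zb)\bigr)&=\T z(\iota a)\cdot z_\T(\iota b)\cdot\T z(\iota a)^{-1}\\
&=z_\T(\iota b)\cdot l[\iota a,\iota b]=\T\iota\bigl(\theta(b,\beta(a,b))\bigr).
\end{align*}
Cancelling $\T\iota$ and applying $\hat p$ gives $\ad=\beta$.
\end{proof}

\section{The correspondence as a tangent morphism}
It remains to let the group vary. We then check the construction against the two classical cases.

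\subsection{Functoriality}
Write $\LieGrp$ and $\LieAlg$ for the categories of Lie groups and of differential Lie algebras in $\X$. A \textbf{strong tangent morphism}~\cite{CC14} is a functor $F$ that preserves the pullbacks of the tangent structure, with a natural isomorphism $F\T\cong\T F$ under which $F$ preserves $p,z,s,l,c$. One list of identities will serve twice, first for $j=\lambda$ and then for $j=\iota$.

\begin{lemma}\label{lem:five}
Every morphism $j\colon V\to\T M$ satisfies
\begin{gather*}
\T p\circ j'=j\circ p,\qquad \T z\circ j=j'\circ z,\qquad \T s(j'u,j'v)=j'(s(u,v)),\\
\T l\circ j'=j''\circ l,\qquad \T c\circ j''=j''\circ c .
\end{gather*}
If $\T f\circ j=k\circ h$, then $\T^2f\circ j'=k'\circ\T h$.
\end{lemma}
\begin{proof}
Substitute $j'=c\circ\T j$ and $j''=c_\T\circ\T c\circ\T^2j$. By naturality, the five identities follow respectively from $\T p\circ c=p_\T$, from $\T z=c\circ z_\T$, from the additivity of $c$, and from the second and third equations of~\eqref{eq:coh}. The last claim follows from naturality of $c$.
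\end{proof}

\begin{lemma}\label{lem:lift}
The tangent structure of $\X$ lifts to $\LieGrp$ and to $\LieAlg$. In either category, a cone that is a tangent limit in $\X$ is a limit, preserved by all $\T^n$.
\end{lemma}
\begin{proof}
If $G$ is a Lie group, so is $\T G$, with kernel $\iota'$, by Lemma~\ref{lem:kernel}. Kernels commute with pullbacks, and each $\T^k$ preserves the pullbacks $\T_n$. Hence $\T_nG$ is a Lie group, with kernel $(\iota',\dots,\iota')\colon\T_n\g\to\T(\T_nG)$. The structure maps are homomorphisms.

If $(V,\beta)$ is a differential Lie algebra, so is $(\T V,\T\beta)$. Indeed, $\T$ preserves the Lie algebra equations, and
\[
\T^2\beta\circ(\lambda'\times z_\T)=c\circ\T\bigl(\T\beta\circ(\lambda\times z)\bigr)=\lambda'\circ\T\beta,
\]
and likewise in the other variable. Lemma~\ref{lem:five} with $j=\lambda$ shows that $\T$ preserves linear maps and that $p$ is linear. So the tangent pullback $\T_nV$ inherits the structure componentwise, its map $\theta$ being a pullback of isomorphisms. The same lemma shows that $z,s,l,c$ are linear. All five maps preserve $0$, $+$ and $\beta$ by naturality.

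The comparison map into a tangent limit of $\X$ preserves the operations and the lift, since these equations can be tested on the limit projections and on their images under $\T$. This proves the claim about cones. The axioms of a tangent category are then inherited from $\X$.
\end{proof}

\begin{theorem}\label{thm:C}
The assignment $G\mapsto\g$ extends to a strong tangent morphism $\Lie\colon\LieGrp\to\LieAlg$ that preserves tangent limits.
\end{theorem}
\begin{proof}
For a homomorphism $f\colon G\to H$, define $\Lie(f)$ by $\iota_H\circ\Lie(f)=\T f\circ\iota_G$. This is functorial and additive, and it preserves brackets by Lemma~\ref{lem:basic}. It is linear because $\T\iota_H$ is monic and
\[
\T\iota_H\circ\T(\Lie f)\circ\lambda=\T^2f\circ l\circ\iota_G=l\circ\T f\circ\iota_G=\T\iota_H\circ\lambda\circ\Lie(f).
\]

Let $(G\to G_i)_i$ be a cone of Lie groups that is a tangent limit in $\X$. The group $\X(A,\T^n\g)$ is the kernel of $\T^np\colon\X(A,\T^{n+1}G)\to\X(A,\T^nG)$, naturally in $G$. Kernels commute with limits, so $(\g\to\g_i)_i$ is a tangent limit in $\X$. By Lemma~\ref{lem:lift}, it is one in $\LieAlg$ too. This covers the pullbacks of the tangent structure: $\T_nG$ is a tangent limit by definition, and for the pullback of Definition~\ref{def:tan}[3] preservation follows from the next paragraph.

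Since $\iota'$ is a kernel for $\T G$, it identifies $\T\g$ with $\Lie(\T G)$. This identification respects the differential structures by Lemmas~\ref{lem:prolong} and~\ref{lem:kernel}, and the brackets by~\eqref{eq:Tbeta}. It is natural by the last claim of Lemma~\ref{lem:five}. Under it, the kernels for $\T_2G$ and $\T^2G$ are $(\iota',\iota')$ and $\iota''$. The five identities of Lemma~\ref{lem:five}, with $j=\iota$, now say that $\Lie$ sends the maps $p,z,s,l,c$ of $G$ to those of $\g$. In particular, it sends the pullback square of $\xi_G$ to that of $\xi_\g$.
\end{proof}

\begin{remark}\label{rem:limits}
The limits must be limits in $\X$. A cone that is only a limit in $\LieGrp$, preserved there by all $\T^n$, need not be preserved by $\Lie$. Let $\X$ be the full subcategory of commutative monoids on the finite products of $\mathbb N$, $\mathbb Q$ and $\mathbb Q/\mathbb Z$. Give it the dual-number tangent structure $\T M=M\times M$, $\T f=f\times f$. Its Lie groups are the products with no factor $\mathbb N$, and $\Lie(G)$ is $G$ with zero bracket. These groups are divisible, so the quotient map $q\colon\mathbb Q\to\mathbb Q/\mathbb Z$ and all $\T^nq$ are monic in $\LieGrp$. Thus $\mathbb Q$ is the pullback of $q$ along itself in $\LieGrp$, and all $\T^n$ preserve this pullback. But $\Lie(q)$ is not monic, since it identifies the zero map and the inclusion $\mathbb N\to\mathbb Q$, where $\mathbb N$ has the zero bracket.
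\end{remark}

\subsection{Manifolds and affine schemes}
\begin{example}
For smooth manifolds, $p$ is a submersion, so its pullback along a point is a tangent pullback. Every group object is therefore a Lie group in the present sense. Proposition~\ref{prop:fields}, with $A$ a point, identifies $\g$ with the usual Lie algebra of left-invariant vector fields.
\end{example}

\begin{example}[{compare \cite[Theorem~6.4]{Lan}}]
For affine schemes over a commutative ring $R$, we have $(\T M)(B)=M(B[\eps])$ with $\eps^2=0$. So $\T$ preserves limits, and every group object $G=\operatorname{Spec}H$ is a Lie group. Let $\eta$ and $\Delta$ be the counit and comultiplication of $H$. The elements of $K_G(\operatorname{Spec}B)$ are the maps $\eta+\eps x$, where $x\colon H\to B$ is an $\eta$-derivation. Hence $\g=\operatorname{Spec}\operatorname{Sym}_R(\Omega_H\otimes_HR)$. Points multiply by convolution, and in $G(B[\eps_1][\eps_2])$ we find
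\[
\com{\eta+\eps_1x}{\eta+\eps_2y}=\eta+\eps_1\eps_2\,(x*y-y*x).
\]
Since $l$ substitutes $\eps_1\eps_2$ for $\eps$, the bracket is $x*y-y*x$. For $B=R$, the bijection $x\mapsto(\id\otimes x)\circ\Delta$ of Proposition~\ref{prop:fields} turns convolution into composition. It identifies the dual of $\Omega_H\otimes_HR$ with the Lie algebra of left-invariant derivations of $H$.
\end{example}

\end{document}
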